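\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\fk}{\mathcal{F}uk}
\newcommand{\lag}{\mathcal{L}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title{Lagrangian cobordism and disk potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

The aim of this paper is to show that the monotone Lagrangian
cobordism group of a symplectic manifold can be infinitely generated
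while the Grothendieck group of its Fukaya category is zero, and to
identify the rigidity of cobordisms that causes this.

Let $(M,\omega)$ be a closed symplectic manifold and $\lag$ a class of
monotone Lagrangians in $M$ (see \S\ref{sb:groups} for the
definitions). A Lagrangian cobordism, a notion due to Arnold
\cite{Ar}, is a Lagrangian $V\subset\C\times M$ which outside a
compact set is a union of products of horizontal rays with Lagrangians
of $M$, called its ends. Biran and Cornea \cite{BC3,BC4} proved that
if $V$ is embedded and monotone, then each end is an iterated cone on
the others in the derived Fukaya category $D\fk(M)$. Let $G_{cob}(M)$
be the abelian group generated by $\lag$ in which the ends of every
such cobordism add up to zero. Their theorem gives a surjection
$$\Theta: G_{cob}(M)\longrightarrow K_0(D\fk(M)),$$
and they asked when it is an isomorphism \cite[\S1.2]{BC4}. The
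question tests whether geometry accounts for the triangulated
structure of the Fukaya category, which is defined by algebra.

Later work has given positive answers for several variants of
$\Theta$. Haug \cite{Ha} treated the two-torus. Perrier \cite{Pe} and
Rathel-Fournier \cite{RF} treated surfaces of higher genus, using
unobstructed immersed cobordisms, and Mu\~niz-Brea \cite{Mu} treated
tropical Lagrangians in bielliptic surfaces. Sheridan and Smith
\cite{SS} found very large cobordism groups in the Calabi--Yau
setting, but there the Chow groups of the mirror are large too. For
non-compact Lagrangians see Bosshard \cite{Bo}. The difficulty with
the monotone group is that one has to control all cobordisms, with any
number of auxiliary ends, by means which do not pass through the
Fukaya category.

Our first theorem does this for the projective plane, with exactly the
definitions of \cite{BC4}.

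\begin{mainthm}\label{t:A}
Let $\lag=\lag^*_1(\CP^2)$ be the class of \cite{BC4} which contains
the Clifford torus.
\begin{itemize}
\item[i.] Any two Lagrangians in $\lag$ are isomorphic in
$D\fk(\CP^2)$, and $$K_0(D\fk(\CP^2))=0.$$
\item[ii.] Every connected monotone cobordism with an end in $\lag$ is
diffeomorphic to $T^2\times[0,1]$, and its other end is in $\lag$.
\item[iii.] The set $\mathcal{C}$ of cobordism classes in $\lag$ is
countably infinite, and
$$G_{cob}(\CP^2)\cong\bigoplus_{\mathcal{C}}\Z_2 .$$
\end{itemize}
\end{mainthm}

Thus $\Theta$ is the zero map on an infinitely generated group. Every
$L\in\lag$ fits in an exact triangle $L\to L\to L$, but $L$ is not an
end of any connected monotone cobordism with three or more ends.

Theorem~\ref{t:A} comes from a classification which holds in every
symplectic four-manifold. Recall that the potential $W_L$ of a
monotone Lagrangian $L$ is the sum, in the group ring of $\pi_1(L)$,
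of the boundaries of the Maslov index two disks through a generic
point. When $L$ is a torus, the \emph{rank} of $W_L$ is the rank of
the subgroup generated by its support. A connected cobordism $V$ also
has a potential $W_V$, which is the image of the potential of any one
of its ends (\S\ref{sb:central}). It is \emph{constant} if it is a
multiple of the identity element of $\pi_1(V)$.

\begin{mainthm}\label{t:B}
Let $\dim M=4$ and let $V\subset\C\times M$ be a connected orientable
monotone cobordism with at least one end. If $W_V$ is not constant,
then all the ends of $V$ are tori, and one of the following holds.
\begin{itemize}
\item[i.] $V$ is a solid torus.
\item[ii.] $V$ is Seifert fibered with incompressible boundary, and
the potential of every end has rank one.
\item[iii.] $V$ is $T^2\times[0,1]$ or the twisted interval bundle
over the Klein bottle, and the potential of every end has rank two.
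\end{itemize}
\end{mainthm}

\subsubsection*{Organization of the paper}
In \S\ref{s:prereq} we fix the setting and state the results that we
quote. In \S\ref{s:potential} we construct $W_V$ and prove
Theorem~\ref{t:B}. Theorem~\ref{t:A} and the statements of the next
subsection are proved in \S\ref{s:proofs}.

\subsection{Further consequences}\label{sb:further}

\subsubsection{The ordered cobordism group}
The ends of a cobordism are ordered by height. Keeping track of the
order gives a group $\mathcal{G}_{cob}(M)$ with abelianization
$G_{cob}(M)$ \cite[\S1.2]{BC4}. Biran and Cornea asked whether this
group is commutative. The question is recorded by Oganesyan \cite{Og},
who constructed a spin cobordism in $\CP^7$ whose ends cannot be
reordered, and announced that a later paper would derive
non-commutativity from it. For $\CP^2$ we can determine the group.

\begin{cor}\label{c:free}
In the setting of Theorem~\ref{t:A}, the group
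$\mathcal{G}_{cob}(\CP^2)$ is the free product of copies of $\Z_2$
indexed by $\mathcal{C}$. The ordered cobordism group generated by all
monotone Lagrangians in $\CP^2$, or by all the spin ones, surjects
onto this free product.
\end{cor}

\subsubsection{Complex coefficients and other manifolds}
The Fukaya category of \cite{BC4} is ungraded and defined over $\Z_2$.
One might hope to recover injectivity by passing to \emph{branes},
that is, oriented spin monotone Lagrangians with $\C^*$-local systems,
and to the $\Z_2$-graded categories $\fk_\lambda(M)$, $\lambda\in\C$,
used in mirror symmetry. This fails in every dimension above two. Let
$G^{spin}_{cob}(M)$ be the cobordism group of oriented spin monotone
Lagrangians.

\begin{mainthm}\label{t:C}
Let $M$ be one of the following, with a monotone symplectic form:
\begin{itemize}
\item[a.] any del Pezzo surface;
\item[b.] $S^2\times S^2\times S^2$;
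\item[c.] $\CP^2\times Y$, with $Y$ a smooth cubic hypersurface of
complex dimension at least two.
\end{itemize}
Then for some $\lambda$ there is a sequence of non-zero objects of
$\fk_\lambda(M)$ whose classes in $K_0(D\fk_\lambda(M))$ vanish, and
whose underlying spin Lagrangians generate a subgroup of
$G^{spin}_{cob}(M)$ which is not finitely generated.
\end{mainthm}

Forgetting local systems maps the cobordism group of branes to
$G^{spin}_{cob}(M)$. So for these manifolds the kernel of the brane
version of $\Theta$ is not finitely generated either.

\begin{rem}
Theorem~\ref{t:B} says nothing about cobordisms with constant
potential, such as those with a spherical end. We have no analogue of
it in higher dimensions. Cases b and c above rest on a coarser
argument which needs spin structures, and we do not know whether they
hold for unoriented cobordisms.
\end{rem}

\subsection{Outline of the proofs}
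Chekanov \cite{Ch2} showed that the ends of a connected monotone
cobordism bound the same number of Maslov index two disks. Fukaya
\cite{Fu} and Damian \cite{Da} observed that, for a closed Lagrangian,
the loops detected by such counts have centralizers of finite index.
These authors, and Evans and K\k{e}dra \cite{EK}, combined this with
three-manifold topology to study Lagrangians in $\C^3$. We use the two
ideas together. The support of $W_V$ generates a normal subgroup of
$\pi_1(V)$ which is carried by \emph{every} boundary component. Very
few three-manifolds have such a subgroup, and this gives
Theorem~\ref{t:B}. For other restrictions on monotone cobordisms see
Barraud--Su\'arez \cite{BaS}, Biran--Membrez \cite{BM} and Bisgaard
\cite{Bi}. Cobordisms which bound disks of Maslov index zero can
change the potential, as shown by Hicks \cite{Hi}.

In $\CP^2$, Floer theory excludes all the cases of Theorem~\ref{t:B}
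except the cylinder. We then need infinitely many tori with non-zero
Floer homology over $\Z_2$. We find them among Vianna's tori
\cite{Vi1}, using the wall-crossing formula of Pascaleff and Tonkonog
\cite{PT}: along one sequence of mutations, every third torus
qualifies.

\section{Prerequisites}\label{s:prereq}

Throughout, $M$ is closed, Lagrangians in $M$ are closed and
connected, and all Lagrangians and cobordisms are embedded. We write
$\pi:\C\times M\to\C$ for the projection.

\subsection{Monotonicity and cobordism groups}\label{sb:groups}
We follow \cite[\S2]{BC4}. A Lagrangian $L$ is monotone if
$\omega=\rho\mu$ on $\pi_2(M,L)$ for some $\rho>0$, where $\mu$ is the
Maslov index, and if the minimal Maslov number $N_L$ is at least two.
The same definition applies to cobordisms. A cobordism is regarded as
a compact manifold with boundary in topological statements, and as
having infinite ends in analytic ones. Ends can be bent from right to
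left, so we assume that all of them point to the left and list them
from bottom to top.

We only use cobordism groups for simply connected monotone $M$, where
the conditions of \cite{BC4} on $\pi_1$ and on $\rho$ are automatic.
For $d\in\Z_2$, the class $\lag^*_d(M)$ consists of the monotone
Lagrangians $L$ which have $HF(L,L)\ne0$ over $\Z_2$, and for which
the number of Maslov index two disks through a generic point is $d$.
These are the objects of the Fukaya category of \cite{BC4}, and
$D\fk(M)$ is its triangulated envelope, without completion by
idempotents. The cone decomposition theorem of \cite{BC4} implies:
\begin{equation}\label{e:null}
\text{no } L\in\lag^*_d(M)\text{ is the only end of a monotone
cobordism.}
\end{equation}

The group $\mathcal{G}_{cob}(M)$ is the free group on $\lag^*_d(M)$
modulo the relations $L_1\cdots L_r=1$, one for each monotone
cobordism, connected or not, with ends $(L_1,\dots,L_r)$. Its
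abelianization is $G_{cob}(M)$. Bending $\R\times L$ shows that
$L\cdot L=1$. \emph{Cobordism classes} are the classes of the
equivalence relation generated by monotone cobordisms with two ends.

The abelian group $G^{spin}_{cob}(M)$ is generated by all monotone
Lagrangians with an orientation and a spin structure. Its relations
come from oriented spin monotone cobordisms, whose ends are given the
boundary structures. The \emph{Lie} spin structure on a torus is the
one defined by a translation invariant framing. On $T^2$ it is the
only spin structure which does not bound, and it induces the
non-bounding structure on every essential simple closed curve.

\subsection{Potentials and Floer homology}\label{sb:pot}
Let $\K=\Z_2$. If the Lagrangians in question are oriented and spin we
also allow $\K=\Z$, and orient moduli spaces of disks as in
\cite[Chapter 8]{FOOO}. For a monotone $L$, a generic compatible
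almost complex structure and a generic $q\in L$, put
$$W_L=\sum_u \pm[\partial u]\ \in\ \K[\pi_1(L,q)].$$
The sum is over the holomorphic disks of Maslov index two with a
marked boundary point mapped to $q$, and the sign is the local degree
of the evaluation map. This element is independent of the choices
\cite{Da,PT}. Let $d_L\in\K$ be the sum of its coefficients. For a
torus we write $W_L=\sum_m n_mz^m$ with $m\in H_1(L;\Z)$. Two such
Laurent polynomials are \emph{equivalent} if an isomorphism of
lattices takes one to the other.

For a monotone two-torus $L$ we use the following facts
\cite[Proposition 6.1.4]{BC1}, \cite{BC2,Cho}.
\begin{itemize}
\item[(F1)] $HF(L,L)\neq0$ over $\Z_2$ if and only if $\sum n_m m=0$
in $H_1(L;\Z_2)$.
\item[(F2)] In that case $HF(L,L)$ is, as a $\Z_2$-graded algebra, the
Clifford algebra of a quadratic form on $H^1(L;\Z_2)$, and
$$\alpha\beta+\beta\alpha=\sum_m n_m\,\alpha(m)\beta(m),
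\qquad \alpha,\beta\in H^1(L;\Z_2).$$
\end{itemize}
The objects of the $\Z_2$-graded category $\fk_\lambda(M)$ are the
branes $(L,\xi)$, $\xi:\pi_1(L)\to\C^*$, with $W_L(\xi)=\lambda$
\cite{Sh}. Here we use \cite{Cho,Sh}:
\begin{itemize}
\item[(F3)] If $L$ is a torus and $\xi$ is a critical point of $W_L$,
then the Floer algebra of $(L,\xi)$ is the Clifford algebra of the
Hessian of $W_L$ at $\xi$.
\end{itemize}
Over an algebraically closed field $k$, the Clifford algebra of a
non-degenerate form of rank two is the graded matrix algebra
$\End(k^{1|1})$.

\subsection{Mutations}\label{sb:mut}
Let $\Lambda$ be a lattice of rank two. A \emph{direction} is a
surjection $v:\Lambda\to\Z$. A \emph{seed} is an element
$W\in\Z[\Lambda]$ with a finite list of directions. To mutate a seed
at one of its directions $v$, choose a generator $a$ of $\ker v$ and
apply to $W$ the substitution
\begin{equation}\label{e:mut}
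z^m\longmapsto z^m(1+z^a)^{-v(m)}.
\end{equation}
Then replace $v$ by $-v$, and every other direction $v'$ in the list
by $v'+\max(0,v'(a))\,v$. The two choices of $a$ give results which
differ by an automorphism of $\Lambda$.

\begin{thm}[Pascaleff--Tonkonog {\cite[\S4]{PT}}, extending Vianna
\cite{Vi1,Vi2}]\label{t:PT}
For each monotone del Pezzo surface $M$ there is a seed, listed in
\cite[Table 1]{PT}, such that every sequence of mutations yields the
potential of a monotone torus in $M$ with the Lie spin structure.
Infinitely many inequivalent potentials arise in this way.
\end{thm}

In each seed of that table the non-constant terms of $W$ have positive
coefficients, and the origin is interior to the Newton polygon. For
$\CP^2$ and $S^2\times S^2$ the polynomials are $x+y+x^{-1}y^{-1}$ and
$x+y+x^{-1}+y^{-1}$, and the directions are the outer normals to the
edges of the Newton polygon.

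\section{The potential of a cobordism}\label{s:potential}

In \S\ref{sb:compact} and \S\ref{sb:central} the dimension of $M$ is
arbitrary, and $V$ is a connected monotone cobordism with ends
$L_1,\dots,L_r$.

\subsection{Compactness and transversality}\label{sb:compact}
Choose a closed rectangle $B\subset\C$ such that $V$ is cylindrical
outside a compact subset of $\Int B$. Fix a generic compatible almost
complex structure $J_M$ on $M$. We use compatible almost complex
structures $J$ on $\C\times M$ which equal $i\oplus J_M$ outside
$\Int B\times M$.

\begin{lem}\label{l:location}
A $J$-holomorphic sphere, or a $J$-holomorphic disk with boundary on
$V$, either lies in a fiber $\{z\}\times M$ with $z\notin\Int B$, or
lies in $B\times M$ and meets $\Int B\times M$.
\end{lem}

\begin{proof}
The projection $w$ of the curve to $\C$ is holomorphic over
$\C\setminus B$. The components of $\C\setminus(B\cup\pi(V))$ are
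unbounded, so $w$ avoids them by the open mapping theorem
\cite[Proposition 3.3.1]{BC4}. Suppose that $w$ leaves $B$. Then it
takes a value $z\notin B$ at an interior point. Near any such point
$w$ is holomorphic with values in a ray, hence constant. So
$w^{-1}(z)$ is open and closed in the interior of the domain, and
$w\equiv z$. Finally, if $w$ takes values in $\partial B$ only, then
it is holomorphic everywhere, hence constant.
\end{proof}

Let $\mathcal{M}$ be the moduli space of $J$-holomorphic disks of
Maslov index two with boundary on $V$ and one marked boundary point,
and let $ev:\mathcal{M}\to V$ be the evaluation map. Let
$\Sigma\subset V$ be the set of points which lie on a $J$-holomorphic
sphere of Chern number one.

\begin{lem}\label{l:moduli}
For generic $J$ as above, $\mathcal{M}$ is a manifold of dimension
$\dim V$, the set $\Sigma$ is closed and is the image of a manifold of
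dimension $\dim V-2$, and $ev$ is proper over $V\setminus\Sigma$.
\end{lem}

\begin{proof}
Since $N_V\ge2$, these disks and spheres have the least possible
positive area. They are therefore simple; for disks this follows from
Lazzarini's decomposition theorem \cite{La}. By the standard argument
\cite[Chapter 3]{MS}, for generic $J$ the curves which meet
$\Int B\times M$ are regular, and the evaluation map of such spheres
is transverse to $V$.

The remaining curves lie in fibers. Their linearized operator is the
direct sum of the operator in $M$ and of $\bar\partial$ on complex
valued functions, with real boundary values in the case of disks. The
first summand is onto by the choice of $J_M$. The second is onto, and
its kernel consists of the constants. For generic $J_M$ the evaluation
map of spheres in $M$ is transverse to each $L_i$, so that of the
spheres in fibers is transverse to $V$. The dimensions now follow from
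the index formula.

By Lemma~\ref{l:location}, Gromov compactness applies to the curves
which pass through a given compact set. By minimality of the area, a
limit has only one non-constant component. Hence $\Sigma$ is closed,
and a sequence in $\mathcal{M}$ can only degenerate to a constant disk
with a sphere attached. The marked point then tends to $\Sigma$.
\end{proof}

\subsection{Centrality}\label{sb:central}

\begin{prop}\label{p:central}
There is a central element $W_V\in\K[\pi_1(V)]$ such that for every
$i$, and every path from the base point to the end $L_i$, the induced
map $\K[\pi_1(L_i)]\to\K[\pi_1(V)]$ sends $W_{L_i}$ to $W_V$. In
particular $d_{L_1}=\dots=d_{L_r}$ in $\K$.
\end{prop}

\begin{proof}
For a regular value $p\in V\setminus\Sigma$ of $ev$ put
$$W_p=\sum_{u\in ev^{-1}(p)}\pm[\partial u]\ \in\ \K[\pi_1(V,p)].$$
Let $c:[0,1]\to V$ be a path between two such points $p$ and $p'$. By
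Lemma~\ref{l:moduli} we can perturb $c$, keeping its end points, so
that it avoids $\Sigma$ and is transverse to $ev$. Then
$\{(t,u): ev(u)=c(t)\}$ is a compact one-dimensional cobordism from
$ev^{-1}(p)$ to $ev^{-1}(p')$, which is oriented if $\K=\Z$. On it the
class
$$\bigl[c|_{[0,t]}\cdot\partial u\cdot(c|_{[0,t]})^{-1}\bigr]
\in\pi_1(V,p)$$
is locally constant. Counting boundary points separately for each
value of this class shows that transport along $c$ takes $W_{p'}$ to
$W_p$. Taking $c$ to be a loop, we see that $W_V:=W_p$ is central.

Now let $p'=(z,q)$ lie on the $i$-th end, with $z\notin B$ and
$q\in L_i$ generic. By Lemma~\ref{l:location}, near $p'$ the map $ev$
is the product of the identity of the ray with the evaluation map for
$L_i$. When $\K=\Z$ the local degrees agree: along the end
$TV=\R\oplus TL_i$ as spin bundles, and the summand $\R$ adds only the
constants to the kernel of the linearized operator. So $W_{p'}$ is the
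image of $W_{L_i}$.
\end{proof}

\subsection{Three-dimensional cobordisms}\label{sb:three}
The next statement is purely topological. For the standard results on
three-manifolds used in its proof see \cite{He}.

\begin{prop}\label{p:three}
Let $V$ be a compact connected orientable three-manifold with
$\partial V\neq\emptyset$, and let $Z$ be a normal subgroup of
$\Gamma=\pi_1(V)$. Assume that $Z$ lies in the image of the
fundamental group of every boundary component, and contains an element
$g\ne1$ whose conjugacy class in $\Gamma$ is finite. Then $\partial V$
consists of tori, and one of the following holds.
\begin{itemize}
\item[i.] $V$ is a solid torus.
\item[ii.] $\partial V$ is incompressible, $Z\cong\Z$, and $V$ is
Seifert fibered.
\item[iii.] $\partial V$ is incompressible, $Z\cong\Z^2$, and $V$ is
$T^2\times[0,1]$ or the twisted interval bundle over the Klein bottle.
\end{itemize}
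\end{prop}

\begin{proof}
We repeatedly use the following consequence of Poincar\'e duality.
\begin{itemize}
\item[$(*)$] A compact orientable three-manifold with a boundary
component of positive genus has infinite first homology.
\end{itemize}
As $Z\ne1$, no component of $\partial V$ is a sphere. In particular
$H_1(V)$ is infinite.

\smallskip\noindent
\emph{Step 1. $\Gamma$ is not a non-trivial free product.} In such a
product the centralizer of a non-trivial element is either infinite
cyclic or conjugate into a factor, and the factors have infinite
index. The centralizer of $g$ has finite index, so $\Gamma$ would be
virtually cyclic. The only virtually cyclic non-trivial free product
is $\Z_2*\Z_2$, and its abelianization is finite.

\smallskip\noindent
\emph{Step 2. $V$ is irreducible.} Let $S\subset V$ be an embedded
sphere. If $S$ did not separate, we would have $\Gamma=\Gamma'*\Z$,
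where $\Gamma'$ is the fundamental group of $V$ cut along $S$. By
$(*)$ this contradicts Step 1. So $S$ separates, and by Step 1 one
side is simply connected. By $(*)$ this side contains no component of
$\partial V$. It is a ball by the Poincar\'e conjecture, proved by
Perelman (see \cite{MT}).

\smallskip\noindent
\emph{Step 3. The compressible case.} Suppose that some component of
$\partial V$ is not $\pi_1$-injective. The loop theorem gives a
properly embedded disk $D$ whose boundary is essential in
$\partial V$. If $D$ separated $V$, both pieces would have a boundary
component of positive genus, against $(*)$ and Step 1. Hence
$\Gamma=\pi_1(V')*\Z$, where $V'$ is $V$ cut along $D$, and $V'$ is
simply connected. It is irreducible and by $(*)$ its boundary consists
of spheres, so it is a ball. Thus $V$ is a solid torus.

\smallskip\noindent
\emph{Step 4. The incompressible case.} Now the fundamental group
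$\Gamma_i$ of each boundary component $L_i$ is a subgroup of $\Gamma$
containing $Z$. The centralizer of $g$ in $\Gamma_i$ has finite index.
In a closed surface group of genus at least two, non-trivial elements
have cyclic centralizers. So every $L_i$ is a torus, and $Z$ is $\Z$
or $\Z^2$. If $Z\cong\Z$, then $V$ is an orientable Haken manifold
whose fundamental group has an infinite cyclic normal subgroup, and is
therefore Seifert fibered \cite[Theorem VI.24]{Ja}.

Suppose that $Z\cong\Z^2$, and let $\widehat V\to V$ be the regular
covering with fundamental group $Z$. Since $V$ is irreducible and
$\Gamma$ is infinite, $V$ is aspherical. So $\widehat V$ is homotopy
equivalent to $T^2$. As $Z$ has finite index in $\Gamma_i$, the
components of $\partial\widehat V$ over $L_i$ are closed tori. Their
number is the index $[\Gamma:\Gamma_i]$, which a priori may be
infinite. In the exact sequence
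$$H_3(\widehat V,\partial\widehat V;\Z_2)\longrightarrow
H_2(\partial\widehat V;\Z_2)\longrightarrow H_2(\widehat V;\Z_2)$$
both outer terms have dimension at most one, whether or not
$\widehat V$ is compact. Therefore
$$\sum_i\,[\Gamma:\Gamma_i]\le2 .$$
A compact orientable irreducible three-manifold with an incompressible
boundary torus of index one is $T^2\times[0,1]$. If the index is two,
it is the twisted interval bundle over the Klein bottle
\cite[Chapter 10]{He}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
By Proposition~\ref{p:central}, the support of $W_V$ is a finite
conjugation invariant subset of $\pi_1(V)$ which lies in the image of
each $\pi_1(L_i)$. It contains an element $g\neq1$ because $W_V$ is
not constant. Apply Proposition~\ref{p:three} to the subgroup $Z$ that
it generates. When $\partial V$ is incompressible, the inclusion
$\pi_1(L_i)\subset\pi_1(V)$ identifies $W_{L_i}$ with $W_V$, so the
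rank of $W_{L_i}$ is the rank of $Z$.
\end{proof}

\begin{cor}\label{c:cyl}
Let $\dim M=4$, let $V$ be a connected orientable monotone cobordism,
and let $L$ be an end which is a torus with potential of rank two.
Assume that $W_V$ is not constant, which is automatic if $L$ is
$\pi_1$-injective in $V$. Then either $L$ is the only end of $V$, or
$V\cong T^2\times[0,1]$ and the two ends have equivalent potentials.
\end{cor}

\begin{proof}
The rank excludes case ii of Theorem~\ref{t:B}. The solid torus and
the twisted interval bundle have connected boundary. For the cylinder,
apply Proposition~\ref{p:central}.
\end{proof}

\begin{rem}
Solid tori do occur, by a variant of Chekanov's construction
\cite{Ch1}. View the unit ball of $\C^2$ as the complement of a line
in $\CP^2$. Let $\gamma$ be an embedded loop in the right half of the
unit disk which encloses a third of the area of that disk. Then
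$$\{c\,\zeta\ :\ c\in\gamma,\ \zeta\in S^2\subset\R^3,\ \zeta_3\geq0\}
\subset\C^2\times\C$$
is a Lagrangian solid torus bounded by the monotone Chekanov torus.
Near its boundary it is the suspension of an exact Lagrangian isotopy
with parameter $\operatorname{Re}z_3$, so it can be given a
cylindrical end. It is monotone because its fundamental group is
carried by its boundary.
\end{rem}

\section{Proof of the main theorems}\label{s:proofs}

\subsection{The algebraic side}\label{sb:alg}
The first lemma is the familiar remark that $E\oplus E[1]$ has trivial
class even when $E$ exists only as a formal summand; compare
\cite{Th}.

\begin{lem}\label{l:K0}
Let $L$ be an object of a $\Z_2$-graded derived Fukaya category over a
field $k$ whose Floer algebra contains $\End(k^{1|1})$ as a unital
graded subalgebra. Then there is an exact triangle
$L\to L\to L\to L[1]$, and so $[L]=0$ in $K_0$. The same holds in the
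ungraded setting, with the algebra of $2\times2$ matrices.
\end{lem}

\begin{proof}
The embedding of a triangulated category in its idempotent completion
is full, faithful and exact \cite{BS}. In the completion the matrix
units give $L\cong E\oplus E[1]$, where $E[1]=E$ in the ungraded case.
Let $e:L\to L$ be the projection onto $E[1]$. Its cone is the cone of
the zero map $E\to E$, namely $E\oplus E[1]\cong L$. By full
faithfulness this isomorphism holds before completion.
\end{proof}

Until the end of \S\ref{sb:ordered}, $\lag$ denotes $\lag^*_1(\CP^2)$.

\begin{prop}\label{p:cp2}
Every $L\in\lag$ is a torus, its potential over $\Z_2$ has rank two,
and $HF(L,L)$ is the algebra of $2\times2$ matrices over $\Z_2$. Any
$L,L'\in\lag$ are isomorphic in $D\fk(\CP^2)$; in particular
$HF(L,L')\ne0$.
\end{prop}

\begin{proof}
Since $d_L=1$ we have $N_L=2$. Every loop in $L$ bounds a disk in
$\CP^2$, whose Maslov index is even, so $L$ is orientable. Its
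integral homology class pairs trivially with $\omega$ and is therefore
zero. Hence $\chi(L)=-L\cdot L=0$, and $L$ is a torus.

Let $k$ be the algebraic closure of $\Z_2$, and consider the
$\Z_2$-graded Fukaya category over $k$. By Evans and Lekili
\cite[Corollary 1.3.1]{EL}, the Fukaya category of a toric Fano
manifold, over an algebraically closed field of any characteristic, is
split-generated by the monotone toric fiber with its rank one local
systems. For the Clifford torus $T_0$ the non-zero objects correspond
to the critical points of $x+y+x^{-1}y^{-1}$. These are the points
$(\zeta,\zeta)$ with $\zeta^3=1$, and the critical values are
$3\zeta=\zeta$. Objects with different values of the potential are
orthogonal. So $L$ is split-generated by $T_0$ with the trivial local
system.

By (F2), $HF(T_0,T_0)\otimes k\cong\End(k^{1|1})$. Thus
$T_0\cong E\oplus E[1]$ in the idempotent completion, where the graded
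endomorphism algebra of $E$ is $k$. Every object split-generated by
such an $E$ has the form $E^{p}\oplus E[1]^{q}$. The odd part of its
endomorphism algebra has dimension $2pq$. For $L$ this dimension is
two by (F2), so $p=q=1$ and $L\cong T_0$ over $k$.

It follows that $HF(L,L)$ is a central simple algebra of dimension
four over $\Z_2$. By Wedderburn's theorem it is a matrix algebra. If
$W_L$ had rank at most one, some non-zero $\beta\in H^1(L;\Z_2)$ would
vanish on its support, and by (F2) the algebra would be commutative.
So the rank is two.

Return to the ungraded category over $\Z_2$. In its idempotent
completion write $L=F\oplus F$ and $L'=F'\oplus F'$, with
$\End(F)=\End(F')=\Z_2$. The product
$HF(L,L')\otimes HF(L',L)\to HF(L,L)$ is non-zero, since it is so over
$k$. Hence there are $f:F\to F'$ and $f':F'\to F$ with $f'f=1$. Then
$ff'$ is a non-zero element of $\Z_2$, so $F\cong F'$ and $L\cong L'$.
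\end{proof}

\subsection{A sequence of tori}\label{sb:tori}
Let $r=3$ for $\CP^2$ and $r=2$ for $S^2\times S^2$; the second case
is needed only for Theorem~\ref{t:C}. Starting from two variables
$X_0,X_1$, define rational functions $X_k$ by
\begin{equation}\label{e:rec}
X_{k-1}X_{k+1}=1+X_k^{\,r}.
\end{equation}
Each $X_l$ is a Laurent polynomial with integer coefficients in any
two consecutive terms \cite{FZ}. Put
$$W=\frac{1+X_0^3+X_1^3}{X_0X_1}\quad(r=3),\qquad
W=\frac{(1+X_0^2)(1+X_1^2)}{X_0X_1}\quad(r=2).$$
Let $W_k$ be the expression of $W$ in the variables $X_k,X_{k+1}$. Let
$\Lambda_k$ be the lattice of monomials $X_k^iX_{k+1}^j$ with
$i\equiv(-1)^kj \pmod r$.

\begin{lem}\label{l:tori}
For every $k\geq0$, $W_k$ belongs to $\Z[\Lambda_k]$ and is the
potential of a monotone torus $T_k$ with the Lie spin structure.
\end{lem}

\begin{proof}
By Theorem~\ref{t:PT}, it is enough to show that $W_k$ is the
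polynomial of a seed on $\Lambda_k$ which is obtained from the initial
seed by mutations. We prove this by induction, together with the
assertion that $-i$ and $-j$ are among the directions of that seed.

For $k=0$, take as a basis of $\Lambda_0$ the monomials $x=X_0^2/X_1$
and $y=X_1^2/X_0$ if $r=3$, and $x=X_0X_1$ and $y=X_0/X_1$ if $r=2$.
Then $W_0$ is the initial polynomial, and $-i$, $-j$ are outer normals
to edges of its Newton polygon.

Now mutate at $v=-i$, with $z^a=X_{k+1}^r$. The substitution
\eqref{e:mut} multiplies $X_k^iX_{k+1}^j$ by $(1+X_{k+1}^r)^i$. If we
then rename $X_k$ as $X_{k+2}^{-1}$, the combined effect is the change
of variables \eqref{e:rec}, and $\Lambda_k$ becomes $\Lambda_{k+1}$.
The direction $-j$ is negative on $a$, so it is unchanged: it is still
minus the exponent of $X_{k+1}$. The new direction $-v=i$ is minus the
exponent of $X_{k+2}$.
\end{proof}

Let $x_k$ be the value of $X_k$ at $X_0=X_1=1$. These are positive
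integers, and $x_{k+1}>x_k$ for $k\geq1$ by \eqref{e:rec}. The
function $W$ has a non-degenerate critical point at $(1,1)$, and the
changes of variables \eqref{e:rec} are diffeomorphisms of the positive
quadrant. Therefore:
\begin{equation}\label{e:crit}
\begin{gathered}
(x_k,x_{k+1})\text{ is a non-degenerate critical point of }W_k,\\
\text{with value }3\text{ if }r=3,\text{ and }4\text{ if }r=2.
\end{gathered}
\end{equation}
On the other hand, $X_k=X_{k+1}=1$ gives $(X_0,X_1)=(x_{k+1},x_k)$,
because the recursion is reversible. At this point $W>X_0$, so over
$\Z$ we have
\begin{equation}\label{e:growth}
d_{T_k}=W_k(1,1)>x_{k+1}\longrightarrow\infty .
\end{equation}

\begin{prop}\label{p:family}
Let $r=3$. The tori $T_{3k}$ belong to $\lag$, and their potentials
over $\Z_2$ fall into infinitely many equivalence classes.
\end{prop}

\begin{proof}
The sequence $x_k$ begins $1,1,2,9,365$. So the integer Laurent
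polynomials which express $(X_{k+3},X_{k+4})$ in terms of
$(X_k,X_{k+1})$ send $(1,1)$ to $(9,365)$. Modulo two they fix the
point $(1,1)$. By induction $x_{3k}$ and $x_{3k+1}$ are odd. Reducing
\eqref{e:crit} modulo two, we find for $W_{3k}=\sum n_mz^m$ that
$\sum n_m$ is odd and $\sum n_mm\in2\Z^2$. As $\Lambda_{3k}$ has odd
index in $\Z^2$, this last sum lies in $2\Lambda_{3k}$. By (F1),
$T_{3k}\in\lag$.

Fix $k\ge2$ and work in the ring $\Z_2[X_k^{\pm1},X_{k+1}^{\pm1}]$.
Let $p_j$ be the order of the pole of $X_{k-j}$ along $X_k=0$. There
$X_{k-1}$ restricts to $X_{k+1}^{-1}$, so $p_1=0$, and then
\eqref{e:rec} gives $p_2=1$ and $p_{j+1}=3p_j-p_{j-1}$ for $j\geq2$.
The sequence $p_j$ is strictly increasing. From
$X_0X_1W_k=1+X_0^3+X_1^3$ we see that $W_k$ has a pole of order
$$h_k=2p_k-p_{k-1}>p_k .$$
Let $f(X_{k+1})\neq0$ be the coefficient of $X_k^{-h_k}$ in $W_k$. The
coefficient of $X_{k+2}^{h_k}$ in the Laurent polynomial $W_{k+1}$ is
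$f\cdot(1+X_{k+1}^3)^{-h_k}$. So $(1+X_{k+1}^3)^{h_k}$ divides $f$.
Hence the Newton polygon of $W_k$ over $\Z_2$ has an edge whose
lattice length in $\Lambda_k$ is at least $h_k$. These lengths are
invariant under equivalence, and $h_k\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:A}}\label{sb:proofA}
Point i follows from Proposition~\ref{p:cp2} and Lemma~\ref{l:K0},
because $K_0(D\fk(\CP^2))$ is generated by the classes of the elements
of $\lag$.

For point ii, let $V$ be a connected monotone cobordism with an end
$L\in\lag$. We assume nothing about the other ends, and take
$\K=\Z_2$. As $N_L=2$ we have $N_V=2$. Since $\CP^2$ is simply
connected, $V$ is orientable. The minimal Chern number of $\CP^2$ is
three, so the Maslov index induces a homomorphism $\pi_1(V)\to\Z_6$.
It takes the value $2$ on the support of $W_V$, and this support is
not empty because $d_L=1$. Hence $W_V$ is not constant.

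By Proposition~\ref{p:cp2}, $L$ is a torus and $W_L$ has rank two. By
\eqref{e:null}, $L$ is not the only end. Corollary~\ref{c:cyl} shows
that $V\cong T^2\times[0,1]$ and that the potential of the other end
$L'$ is equivalent to $W_L$. In particular $d_{L'}=1$, and $L'\in\lag$
by (F1).

For point iii, apply point ii to each component of a cobordism. Every
relation in $G_{cob}(\CP^2)$ is then a sum of relations $L+L'=0$ given
by cobordisms with two ends, and these include $L+L=0$. So
$G_{cob}(\CP^2)\cong\bigoplus_{\mathcal{C}}\Z_2$. We have just seen
that the equivalence class of the potential over $\Z_2$ is constant on
each cobordism class. By Proposition~\ref{p:family}, $\mathcal{C}$ is
infinite.

Finally, let $L,L'\in\lag$ be $C^1$-close. Then $L'$ is the graph of a
closed one-form on $L$. Every loop in $L$ bounds a disk, so
monotonicity forces the periods of this form to vanish. Thus $L$ and
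$L'$ are Hamiltonian isotopic, and the suspension of the isotopy is a
monotone cobordism. The space of embedded tori is second countable, so
$\mathcal{C}$ is countable. \qed

\subsection{The ordered group}\label{sb:ordered}

\begin{lem}\label{l:cross}
Let $V,V'$ be connected monotone cobordisms, each with two ends in
$\lag$, at heights $a,b$ and $a',b'$ respectively. If $a<a'<b<b'$,
then $V\cap V'\neq\emptyset$.
\end{lem}

\begin{proof}
Suppose that they are disjoint. Let $L$ be the end of $V$ at height
$b$ and $L'$ the end of $V'$ at height $a'$. Applying to $V$ a small
Hamiltonian diffeomorphism of $\CP^2$, we may assume that $L$ and $L'$
are transverse. The Floer homology $HF(V,V')$ is defined and is
invariant under compactly supported Hamiltonian isotopies
\cite[\S4]{BC3}. It vanishes because $V\cap V'=\emptyset$.

Let both cobordisms be cylindrical outside $B=[0,1]\times[-R,R]$, with
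all four heights in $(-R,R)$. Choose a smooth function $\sigma$ which
is $0$ on $(-\infty,-2]$, is $3R$ on $[-1,\infty)$, and has positive
derivative in between. Let $V''$ be the image of $V$ under the shear
$(x,y)\mapsto(x,y-\sigma(x))$ of $\C$. The shear is Hamiltonian and
moves only a compact part of $V$, so $HF(V'',V')=0$.

The projections of $V''$ and $V'$ lie in a set $X$ made of two
disjoint rectangles, each with two tails going to infinity. The only
crossing is a transverse one, at a point $z$, between the tail
carrying $L$ and the tail carrying $L'$. All components of
$\C\setminus X$ are unbounded. Use split almost complex structures. By
the open mapping theorem the projection of a Floer strip stays in $X$.
It tends to $z$ at both ends, and $X$ has no interior near $z$, so the
projection is constant. The horizontal part of the linearized operator
at such a strip is invertible, as the crossing is transverse. Hence
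$CF(V'',V')=CF(L,L')$ as chain complexes, and $HF(L,L')=0$. This
contradicts Proposition~\ref{p:cp2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:free}]
Let $P$ be the free product of the groups $\Z_2$ indexed by
$\mathcal{C}$. Send each $L\in\lag$ to the generator given by its
class, and every other monotone Lagrangian to $1$. Consider any
monotone cobordism. By Theorem~\ref{t:A}, its components match the
ends which belong to $\lag$ in pairs, and matched ends have the same
image in $P$. By Lemma~\ref{l:cross} no two pairs interlace. Hence
some pair is adjacent among these ends, and it cancels in $P$. By
induction the whole word cancels.

We obtain a surjection onto $P$ from each of the groups in the
statement. For $\mathcal{G}_{cob}(\CP^2)$ it has an inverse, because
in that group every generator has square one and cobordant generators
are equal.
\end{proof}

\subsection{Proof of Theorem~\ref{t:C}}\label{sb:proofC}
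Here $\K=\Z$, and the tori that we construct carry the Lie spin
structure.

\subsubsection{Del Pezzo surfaces}
In logarithmic coordinates on the positive quadrant, the polynomial of
the initial seed is proper and has positive definite Hessian. So it
has a non-degenerate minimum, Galkin's conifold point \cite{Ga}. Let
$\lambda$ be its value. The substitutions \eqref{e:mut} are
diffeomorphisms of the positive quadrant. By Theorem~\ref{t:PT} we
obtain tori $L_1,L_2,\dots$ with pairwise inequivalent potentials,
each having a non-degenerate critical point $\xi_j$ of value
$\lambda$. In particular these potentials have rank two. By (F3) and
Lemma~\ref{l:K0}, $(L_j,\xi_j)$ is a non-zero object whose class in
$K_0$ vanishes.

For an oriented spin monotone Lagrangian $L$, put $\nu_j(L)=1\in\Z_2$
if $L$ is a torus with the Lie spin structure and with potential
equivalent to $W_{L_j}$. Otherwise put $\nu_j(L)=0$. Let $V$ be a
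connected spin monotone cobordism with an end $L$ such that
$\nu_j(L)=1$. A properly embedded disk in $V$ induces the bounding
spin structure on its boundary, so no essential curve of $L$ bounds
one. By the loop theorem $L$ is $\pi_1$-injective. Moreover $L$ is not
a spin boundary, so it is not the only end. By Corollary~\ref{c:cyl},
$V$ is a cylinder, and its other end $L'$ satisfies $\nu_j(L')=1$.

Thus the $\nu_j$ define a homomorphism
$G^{spin}_{cob}(M)\to\bigoplus_j\Z_2$. It sends the $L_j$ to a basis,
which proves case a.

\subsubsection{Higher dimensions}
In case b let $T_k\subset S^2\times S^2$ be the tori of
\S\ref{sb:tori}, and let $K\subset S^2$ be the equator with the Lie
spin structure. In case c take the tori $T_k\subset\CP^2$, and let
$K,K'\subset Y$ be two Lagrangian spheres which meet transversely at
one point. Such spheres are the vanishing cycles of a degeneration of
$Y$ with an $A_2$ singularity. In both cases $HF(K,K)\neq0$ over $\C$.
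For the equator this is (F3). For the sphere it holds because
$HF(K,K')=\C$ is a unital module over $HF(K,K)$.

Give $T_k\times K$ the local system defined by the critical point
\eqref{e:crit} on $T_k$ and the trivial one on $K$. Potentials add
under products, so these branes are objects of $\fk_\lambda(M)$ for
one and the same $\lambda$. By (F3) and the K\"unneth formula their
Floer algebra is $\End(\C^{1|1})\otimes HF(K,K)$. They are therefore
non-zero, and their classes in $K_0$ vanish by Lemma~\ref{l:K0}.

We next define a homomorphism $\alpha$ from $G^{spin}_{cob}(M)$ to a
finite group $A$, such that $\alpha(T_k\times K)\ne0$ for all $k$.

In case c, make the projection $L\to Y$ transverse to $K'$. The normal
bundle of $K'$ is spin, so the preimage of $K'$ is a spin surface. Let
$\alpha(L)$ be its class in $A=\Omega_2^{spin}=\Z_2$. The same
construction on cobordisms shows that $\alpha$ is well defined. For
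$T_k\times K$ the preimage is $T_k$, which does not bound.

In case b the minimal Chern number is two. So half the Maslov index
defines a class in $H^1(-;\Z_2)$ on every orientable Lagrangian and
cobordism, compatibly with restriction to the ends. Let $\alpha(L)$ be
the resulting element of $A=\Omega_3^{spin}(B\Z_2)$. On $T_k\times K$
the cohomology class is non-zero, and it is dual to a linear two-torus
with the Lie structure. Passing to the dual surface defines a
homomorphism $A\to\Omega_2^{Pin^-}=\Z_8$, and this two-torus
represents $4\in\Z_8$ \cite{KT}.

By Proposition~\ref{p:central}, the integer $d_L$ is the same for all
the ends of a connected spin cobordism. Hence there is a homomorphism
$$G^{spin}_{cob}(M)\longrightarrow\bigoplus_{d\in\Z}A$$
which places $\alpha(L)$ in the summand of index $d_L$. By
\eqref{e:growth} the integers $d_{T_k\times K}=d_{T_k}+d_K$ tend to
infinity. So the images of the $T_k\times K$ are non-zero elements of
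infinitely many different summands. The subgroup which they generate
is not finitely generated. \qed

\end{document}
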